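\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\II}{\mathrm{I}\hspace{-0.04cm}\mathrm{I}}
\newcommand{\hyp}{\mathrm{hyp}}

\begin{document}

\title[The conformal type of entire surfaces]{The conformal type of entire surfaces of constant curvature in Minkowski 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
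An entire surface of constant mean curvature $1/2$ in Minkowski 3-space is determined by its null support function, and is conformal to either the disc or the plane. We find exactly how large the set of directions of its null support planes can be in the second case: the threshold is the Hausdorff measure with gauge $t\log(1/t)$. For $\alpha$-H\"older data the critical dimension is $1-\alpha$. The examples which prove sharpness include isometric embeddings of the hyperbolic plane whose Gauss map is a harmonic diffeomorphism from $\C$ onto $\Hyp^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the type problem for entire spacelike surfaces of constant mean or Gaussian curvature in Minkowski space $\R^{2,1}$. We want to tell from the behaviour of such a surface at infinity whether its natural conformal structure is that of the disc or of the plane.

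\subsection*{Examples and statement of the problem}
For $\theta\in\Sph^1$ put $\vec\theta=(\cos\theta,\sin\theta,1)$. The \emph{null support function} of a convex entire spacelike surface is the supremum $\phi(\theta)$ of $\langle\cdot,\vec\theta\rangle$ over the surface. The directions of its null support planes form the $F_\sigma$ set
\[
E(\phi)=\{\theta\in\Sph^1\,|\,\phi(\theta)<+\infty\}.
\]
Call $\phi:\Sph^1\to\R\cup\{+\infty\}$ \emph{admissible} if it is lower semicontinuous and $E(\phi)$ has at least three points. Bonsante, Seppi and Smillie proved that admissible functions classify the convex entire surfaces $\Sigma^\hyp_\phi$ of curvature $-1$ \cite{BSS1}. They also classify the entire surfaces $\Sigma_\phi$ of mean curvature $1/2$ other than cylinders \cite{BSS2}. In \cite{BSS3} the same authors began to read the intrinsic geometry from $\phi$, by giving criteria for the completeness of $\Sigma^\hyp_\phi$.

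Here we study another global invariant. The metric of $\Sigma_\phi$ is conformal to the second fundamental form of $\Sigma^\hyp_\phi$, and in this conformal structure the common Gauss map of the two surfaces is a harmonic embedding into $\Hyp^2$. We say that $\phi$ has \emph{disc type} or \emph{plane type} according as $\Sigma_\phi$ is conformal to the disc or to $\C$. By work of Wan and Wan--Au \cite{Wan,WA}, the same surfaces are classified a second time by holomorphic quadratic differentials on the disc and on $\C$. The type is thus the first thing to determine when comparing the two classifications.

The question goes back to Choi and Treibergs \cite{CT}, who constructed $\Sigma_\phi$ when $E(\phi)$ is closed and $\phi$ is continuous on it. They obtained the plane from finite sets, and the disc from sets containing an arc. Finite sets were later shown to correspond to polynomial differentials \cite{HTTW}, and some countable sets were obtained from explicit transcendental differentials \cite{ATW}. At the other extreme, a function in the Zygmund class gives bounded principal curvatures on $\Sigma^\hyp_\phi$ \cite{BS}, and hence disc type. Schoen and Yau conjectured that there is no harmonic diffeomorphism from $\C$ onto $\Hyp^2$, which would have implied disc type whenever $E(\phi)$ is dense. Collin and Rosenberg disproved this conjecture \cite{CR}.

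These results leave a wide gap between finite sets and arcs, and to our knowledge no threshold was known. We therefore ask: \emph{which sets of null directions force disc type?}

\subsection*{Main results}
Let $\Lambda$ be the Hausdorff measure on $\Sph^1$ associated with the gauge function
\[
h(t)=t\log(e+1/t).
\]
It is positive on every set of positive length and on some sets of length zero. It vanishes on sets of dimension less than one.

\begin{thmx}[Positive measure condition]\label{thm:A}
Let $\phi$ be admissible. If $\Lambda(E(\phi))>0$, then $\phi$ has disc type.
\end{thmx}

No regularity or boundedness of $\phi$ is assumed. In particular, the surface associated with any nonzero entire quadratic differential has $\phi=+\infty$ almost everywhere. The gauge function is exactly the right one.

\begin{thmx}[Zero measure condition]\label{thm:B}
Let $E\subset\Sph^1$ be a nonempty $F_\sigma$ set with $\Lambda(E)=0$.
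\begin{enumerate}
\item There is an admissible $\phi$ of plane type which is finite on $E$. It can be chosen so that $\Sigma^\hyp_\phi$ is complete and the Gauss map is onto $\Hyp^2$.
\item If $E$ is closed, there is also an admissible $\phi$ of plane type such that $E(\phi)$ is closed, consists of $E$ and countably many isolated points, and $\phi$ is continuous on $E(\phi)$.
\end{enumerate}
\end{thmx}

The first part contains the theorem of Collin and Rosenberg. It also gives isometric embeddings of the whole hyperbolic plane of plane type. The second part shows that the threshold is the same within the class of Choi and Treibergs. Together, the two theorems answer our question.

\begin{corx}\label{cor:C}
For an $F_\sigma$ set $E\subset\Sph^1$, every admissible function which is finite on $E$ has disc type if and only if $\Lambda(E)>0$.
\end{corx}

Regularity of the data lowers the threshold, and we determine by how much.

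\begin{thmx}[H\"older condition]\label{thm:D}
Let $E\subset\Sph^1$ be closed and nonempty, and let $0<\alpha<1$.
\begin{enumerate}
\item If $\dim_HE>1-\alpha$, then every $\phi$ which is $\alpha$-H\"older on $E$ and $+\infty$ elsewhere has disc type. The same holds if $E$ has positive logarithmic capacity and $\phi$ is Lipschitz on $E$.
\item If $\dim_HE<1-\alpha$, then the function of plane type in Theorem \ref{thm:B}(2) can be chosen $\alpha$-H\"older on $E(\phi)$.
\end{enumerate}
\end{thmx}

Write $\chi_L$ for the function equal to $0$ on a closed set $L$ and to $+\infty$ elsewhere. If $L$ is the middle-thirds Cantor set, then $\chi_L$ has disc type, although $L$ together with countably many points carries continuous data of plane type.

We do not give a test which decides the type of every individual $\phi$. Our last result shows that no measure or capacity of $E(\phi)$ could do so, because the type is not monotone in $E(\phi)$.

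\begin{thmx}[One-sided sequence]\label{thm:E}
Identify $\Sph^1$ with the boundary of the upper half-plane model of $\Hyp^2$, and let $L=\{0,\infty\}\cup\{1,e,e^2,\dots\}$. Then $\chi_L$ has disc type, whereas $\chi_{L\cup(-L)}$ has plane type.
\end{thmx}

\subsection*{Criteria for disc type: ``finding wide paths''}
Each null support plane determines a path of steepest descent on $\Sig𝗆𝖺_\phi$. The Gauss map sends this path into ever smaller horoballs, and the size $\nu$ of these horoballs is integrable along the path. The path may be very long at a given size $\nu$, but only where the surface is almost flat. We show that it then lies in a corridor of width about $\log(1/\nu)$, which accounts for the logarithm in the gauge. Averaging the corridors over a Frostman measure bounds the capacity of the surface from below. The averaging is a version of the method of random paths \cite{LP}, and the almost flat regions are related to Minsky's estimates for harmonic maps \cite{Min}.

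\subsection*{Criteria for plane type: ``closing the corridors''}
For polyhedral data, $\Sigma_\phi$ is bi-Lipschitz to a surface glued from ideal polygons, flat strips and flat half-planes. We cover $E$ by short arcs and build a corridor of width about $\log(1/|J|)$ in front of each arc $J$. The half-planes on the two sides could bypass the corridor, and we prevent this by making them rapidly more numerous along it. As in \cite{CR}, the final surface is a limit of finite stages, each of which preserves an estimate obtained before.

\subsection*{Organization of the paper}
Section \ref{sec:prel} collects the results we use. Section \ref{sec:balls} establishes a general criterion for disc type, from which we deduce Theorem \ref{thm:A} in Section \ref{sec:I} and Theorem \ref{thm:D}(1) in Section \ref{sec:II}. Section \ref{sec:graft} introduces the polyhedral models. Theorems \ref{thm:B} and \ref{thm:D}(2) are proved in Section \ref{sec:plane}, and Theorem \ref{thm:E} in Section \ref{sec:seq}.

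\section{Preliminaries}\label{sec:prel}

The metric of $\R^{2,1}$ is $dx^2+dy^2-dz^2$, and $\Hyp^2$ is the set of future unit timelike vectors. We write $J^+$ for the causal future, $|\theta-\theta'|$ for the distance in $\Sph^1$, and $D(\theta,t)$ for the closed arc of centre $\theta$ and radius $t$. The letter $C$ denotes constants which may change from line to line.

\subsection{The two surfaces}
Fix an admissible $\phi$, and let $\cD$ be the interior of $\{p\,|\,\langle p,\vec\theta\rangle\le\phi(\theta)\text{ for all }\theta\}$. We use the following results.
\begin{itemize}
\item[(F1)] There is a unique convex entire surface $\Sigma^\hyp_\phi\subset\cD$ of curvature $-1$ with null support function $\phi$. Its Gauss map $N$ is a diffeomorphism onto the interior of the convex hull of $E(\phi)$ \cite{BSS1}.
\item[(F2)] The surface $\Sigma_\phi=\{p+N(p)\,|\,p\in\Sigma_\phi^\hyp\}$ is the unique entire surface of mean curvature $1/2$ with domain of dependence $\cD$. Every entire surface of mean curvature $1/2$ contained in $\cD$ lies in $J^+(\Sigma_\phi)$ \cite{BSS2}. Moreover $\Sigma_\phi$ is complete \cite{CY}.
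\item[(F3)] Suppose that for each $\theta\in E(\phi)$ there are $M>0$ and $\theta_i\to\theta$ with $\phi(\theta_i)<\phi(\theta)+M|\theta_i-\theta|$. Then $\Sigma^\hyp_\phi$ is complete \cite[Theorem A]{BSS3}.
\end{itemize}

From now on we work on $\Sigma=\Sigma_\phi$, with future unit normal $N$ and second fundamental form $\II$. Its principal curvatures are $\kappa$ and $1-\kappa$, where $0<\kappa\le1/2$. Thus $N:\Sigma\to\Hyp^2$ is $1$-Lipschitz, and $\Sigma$ is a Hadamard surface of curvature $-\kappa(1-\kappa)$. Applying (F2) to hyperboloids of radius $2$ gives
\begin{equation}\label{eq:two}
\overline\cD+2\Hyp^2\subset J^+(\Sigma).
\end{equation}

\subsection{Heights above null planes}
For $p\in\Sigma$ set
\[
\nu_\theta(p)=-\langle N(p),\vec\theta\rangle>0,\qquad u_\theta(p)=\phi(\theta)-\langle p,\vec\theta\rangle,
\]
the latter for $\theta\in E(\phi)$ only. The tangential part of $\vec\theta$ is $\vec\theta-\nu_\theta N$, which has length $\nu_\theta$. Also $p-N(p)\in\cD$. Therefore
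\begin{equation}\label{eq:u}
|\nabla u_\theta|=\nu_\theta\le u_\theta,\qquad \nabla^2u_\theta=\nu_\theta\,\II .
\end{equation}

Let $o$ be the point of $\Sigma$ on the $z$-axis. Let $\gamma_\theta:[0,\infty)\to\Sigma$ be the integral curve of the unit vector field $\vec\theta/\nu_\theta-N$ starting at $o$. It depends continuously on $\theta$. For $\theta\in E(\phi)$ it is a path of steepest descent for $u_\theta$, and along it
\begin{equation}\label{eq:descent}
\dot\nu_\theta=-\nu_\theta\,\II(\dot\gamma_\theta,\dot\gamma_\theta)\le-\kappa\nu_\theta,\qquad \int_{\gamma_\theta}\nu_\theta\,ds\le u_\theta(o).
\end{equation}
The second inequality shows that $\gamma_\theta$ spends a finite time in each compact set. Since it has unit speed, it is \emph{divergent}, that is, proper.

\subsection{Type and energy}
The \emph{energy} of a locally Lipschitz function $f$ is $\int|\nabla f|^2$. Fix a ball in a noncompact simply connected Riemannian surface. The surface is conformal to $\C$ if and only if there are compactly supported Lipschitz functions of arbitrarily small energy which are at least $1$ on that ball \cite{Gri}. This property does not depend on the ball, and it is preserved by bi-Lipschitz homeomorphisms.

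\section{Almost flat balls}\label{sec:balls}

The main result of this section is Proposition \ref{prop:paths}, which derives disc type from a suitable family of divergent paths. All constants in this section are universal.

\subsection{A gradient estimate}

\begin{lemma}\label{lem:harnack}
The function $\log\kappa$ is $C_0$-Lipschitz on $\Sigma$, for a universal constant $C_0$.
\end{lemma}

\begin{proof}
The curvature of $\Sigma$ lies in $[-1/4,0]$ and its injectivity radius is infinite. Hence each point is the centre of an isothermal chart on the unit disc in which the metric is $e^{2\lambda}|dz|^2$ with $\|\lambda\|_{C^1}\le C$. Since the mean curvature is constant, $1-2\kappa=|q|e^{-2\lambda}$, where $q$ is holomorphic and is a constant multiple of the Hopf differential. Thus $|q|\le C$, and Cauchy's estimate shows that $\kappa$ is $C$-Lipschitz. This proves the required bound at the points where $\kappa\ge1/8$.

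If $\kappa(p)<1/8$, then $\kappa\le1/4$ on a ball of definite radius about $p$. On this ball $\omega=-\frac12\log(1-2\kappa)$ satisfies $\kappa\le\omega\le2\kappa$. Since $\log|q|$ is harmonic there,
\[
0\le\Delta\omega=\Delta\lambda=\kappa(1-\kappa)\le\omega .
\]
The Harnack inequality and the interior gradient estimate give $|\nabla\omega|(p)\le C\omega(p)$. Hence $|\nabla\kappa|(p)\le C\kappa(p)$.
\end{proof}

\subsection{Balls of logarithmic radius}
Define $r=c\log(1/\kappa)$ on $\Sigma$, where the constant $c>0$ is fixed by the next lemma.

\begin{lemma}\label{lem:balls}
There are universal constants $c,C_1>0$ such that $r$ is $\frac1{100}$-Lipschitz and each ball $B=B(p,10r(p))$ has the following properties.
\begin{enumerate}
\item The map $\exp_p$ is $2$-bi-Lipschitz from a Euclidean disc onto $B$.
\item There are $a,b\in\Sph^1$ such that $2\min(|\theta-a|,|\theta-b|)\le C_1\nu_\theta$ on $B$, for all $\theta\in\Sph^1$.
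\end{enumerate}
\end{lemma}

\begin{proof}
Take $c\le1/(100C_0)$ and put $k=\kappa(p)$. By Lemma \ref{lem:harnack}, $\kappa\le\sqrt k$ on $B$. The curvature on $B$, multiplied by the square of the radius, is at most $100c^2\sqrt k\log^2k$ in absolute value. For small $c$, property (1) follows from Rauch's comparison theorem.

We claim that $N(B)$ lies within distance $1$ of a geodesic of $\Hyp^2$. If $k\ge1/16$, this holds for small $c$ because $N$ is $1$-Lipschitz. Otherwise $\kappa\le1/4$ on $B$, and we choose on $B$ an orthonormal frame $e_1,e_2$ of principal directions, with $e_1$ corresponding to $\kappa$. By the Codazzi equation, its connection form has norm $|\nabla\kappa|/(1-2\kappa)\le2C_0\sqrt k$.

Let $n=e_1(p)$ and $f=|\langle n,e_2\rangle|+|\langle n,N\rangle|$. Since $n$ is a unit spacelike vector, $|\langle n,e_1\rangle|\le1+f$. Differentiating $e_2$ and $N$ along a unit speed geodesic from $p$, we get
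\[
\dot f\le f+C\sqrt k\,(1+f)\le C(f+\sqrt k),\qquad f(p)=0 .
\]
Hence $f\le\sqrt k\,e^{10Cr(p)}=k^{1/2-10Cc}\le1$ on $B$ if $c$ is small. This proves the claim, with the geodesic $n^\perp\cap\Hyp^2$.

Let $a,b$ be the endpoints of the geodesic, and write $[\cdot,\cdot]$ for chordal distance, so that $-\langle\vec a,\vec b\rangle=[a,b]^2/2$. A point of the geodesic has the form $x=s\vec a+t\vec b$ with $s,t>0$ and $st[a,b]^2=1$. Therefore
\[
-\langle x,\vec\theta\rangle=\frac{s[\theta,a]^2+t[\theta,b]^2}2\ge\frac{[\theta,a][\theta,b]}{[a,b]}\ge\frac12\min([\theta,a],[\theta,b]).
\]
Property (2) follows, because the Busemann function $\log(-\langle\cdot,\vec\theta\rangle)$ is $1$-Lipschitz on $\Hyp^2$.
\end{proof}

\subsection{Averaging over paths}

\begin{prop}\label{prop:paths}
Let $\mu$ be a Borel probability measure on $\Sph^1$. Let $\sigma_\theta$, for $\theta$ in the support of $\mu$, be a continuous family of smooth divergent paths starting at $o$. If
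\begin{equation}\label{eq:cost}
\int\left(\int_{\sigma_\theta}\frac{\mu\big(D(\theta,C_1\nu_\theta)\big)}{\log(1/\kappa)}\,ds\right)d\mu(\theta)<\infty,
\end{equation}
then $\phi$ has disc type.
\end{prop}

\begin{proof}
Choose a maximal family of points $p_0=o,p_1,\dots$ such that the balls $B(p_i,r_i/4)$ are disjoint, where $r_i=r(p_i)$. Since $r$ is $\frac1{100}$-Lipschitz, the balls $B_i=B(p_i,r_i)$ form a locally finite cover of $\Sigma$, and $B_j\subset4B_i$ whenever $B_j$ meets $B_i$. By Lemma \ref{lem:balls}(1) and a comparison of areas, the balls $4B_i$ have bounded overlap. The same lemma gives a Poincar\'e inequality on $4B_i$. In dimension two it says that the averages $f_i$ of a Lipschitz function $f$ over the balls $B_i$ satisfy
\[
|f_i-f_j|\le C\|\nabla f\|_{L^2(4B_i)}\qquad\text{if }B_i\cap B_j\neq\emptyset .
\]

Suppose $f$ has compact support and $f\ge1$ on $B_0$. Let $A_i$ be the relatively open set of those $\theta$ for which $\sigma_\theta$ meets $B_i$. The balls met by $\sigma_\theta$ contain a chain from $B_0$ to a ball on which $f$ vanishes. Hence
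\[
1\le C\sum_{i\,:\,\theta\in A_i}\|\nabla f\|_{L^2(4B_i)}.
\]
Integrating in $\theta$ and applying the Cauchy--Schwarz inequality, we obtain
\[
1\le C\Big(\sum_i\mu(A_i)^2\Big)\int_\Sigma|\nabla f|^2 .
\]
It therefore suffices to show that $\sum_i\mu(A_i)^2<\infty$.

Let $a_i,b_i$ be the points given by Lemma \ref{lem:balls}(2) for $p_i$, and let $\delta_i(\theta)$ be the distance from $\theta$ to $\{a_i,b_i\}$. Split $A_i$ into two parts according to which of the two points is closer. If $\theta,\theta'$ lie in the same part and $\delta_i(\theta')\le\delta_i(\theta)$, then $\theta'\in D(\theta,2\delta_i(\theta))$. Consequently
\[
\mu(A_i)^2\le4\int_{A_i}\mu\big(D(\theta,2\delta_i(\theta))\big)\,d\mu(\theta).
\]
For $\theta\in A_i$, the path $\sigma_\theta$ has length at least $r_i$ inside $2B_i$. On that ball $r\le2r_i$ and $2\delta_i(\theta)\le C_1\nu_\theta$, so
\[
\mu\big(D(\theta,2\delta_i(\theta))\big)\le2\int_{\sigma_\theta\cap2B_i}\frac{\mu\big(D(\theta,C_1\nu_\theta)\big)}{r}\,ds .
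\]
We sum over $i$ and conclude by bounded overlap and \eqref{eq:cost}.
\end{proof}

\section{Disc type I: positive measure condition}\label{sec:I}

We now apply Proposition \ref{prop:paths} to the paths of steepest descent.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The set $E(\phi)$ is the union of the compact sets $\{\phi\le m\}$, so one of them has positive $\Lambda$-measure. By Frostman's lemma \cite[Chapter II]{Car}, this set supports a probability measure $\mu$ with $\mu(D(\theta,t))\le Ch(t)$ for all $\theta$ and $t$. The numbers $u_\theta(o)$, for $\theta$ in the support of $\mu$, are bounded by some $U$. Since $h(C_1t)\le Ch(t)$, it is enough to bound
\[
\int_{\gamma_\theta}\frac{\nu\log(e+1/\nu)}{\log(1/\kappa)}\,ds,\qquad\nu=\nu_\theta,
\]
in terms of $U$. We divide $\gamma_\theta$ into two parts.

Where $\kappa\le(e+1/\nu)^{-1/2}$, the integrand is at most $2\nu$. By \eqref{eq:descent}, this part contributes at most $2U$.

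On the remaining part, \eqref{eq:descent} gives $-\dot\nu\ge\nu(e+1/\nu)^{-1/2}$. The function $\nu$ decreases along the whole path, and $\nu\le U$ by \eqref{eq:u}. Since $\kappa\le1/2$, this part contributes at most
\[
\frac1{\log2}\int_0^U(e+1/\nu)^{1/2}\log(e+1/\nu)\,d\nu<\infty .
\]
Thus \eqref{eq:cost} holds, and $\phi$ has disc type.
\end{proof}

\section{Disc type II: H\"older and Lipschitz conditions}\label{sec:II}

In this section $0<\alpha\le1$, the set $E=E(\phi)$ is closed, and $|\phi(\theta)-\phi(\theta')|\le M|\theta-\theta'|^\alpha$ on $E$. Constants may depend on $\phi$ and $\alpha$, but not on $\theta\in E$.

\subsection{Vertical sections}
Let $\sigma_\theta$ be the divergent path in $\Sigma$ which starts at $o$ and lies over the horizontal ray in the direction $\theta$.

\begin{lemma}\label{lem:section}
For $\theta\in E$, the path $\sigma_\theta$ can be divided into consecutive pieces, numbered $k=0,1,\dots$, so that the $k$-th piece has length at most $C2^{k(1-\alpha)}$ and $u_\theta\le C2^{-k\alpha}$ on it.
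\end{lemma}

\begin{proof}
After a rotation we may take $\theta=0$. On the plane $y=0$ use the null coordinates $u=\phi(0)+z-x$ and $v=\phi(0)+z+x$. Along $\sigma_0$, the function $u=u_\theta$ is positive and decreasing, $v$ increases to infinity, and $ds^2=-du\,dv$. A point $p$ of this plane satisfies
\[
\langle p,\vec{\theta'}\rangle=\phi(0)-u\cos^2(\theta'/2)-v\sin^2(\theta'/2).
\]
For $0<\delta\le1$ take $(u,v)=\pi^2M(\delta^\alpha,\delta^{\alpha-2})$. Considering separately $|\theta'|\le\delta$ and $|\theta'|\geq\delta$, we find $\langle p,\vec{\theta'}\rangle\le\phi(0)-M|\theta'|^\alpha\le\phi(\theta')$. Hence $p\in\overline\cD$.

By \eqref{eq:two}, adding $(2\delta,2/\delta)$ to the coordinates of $p$ gives a point of $J^+(\Sigma)$. Therefore the point with coordinates $C(\delta^\alpha,\delta^{\alpha-2})$ lies in $J^+(\Sigma)$, where we may assume that $C$ exceeds both coordinates of $o$. Since $\Sigma$ is acausal, the point of $\sigma_0$ with $v=C\delta^{\alpha-2}$ has $u\le C\delta^\alpha$.

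Cut $\sigma_0$ at these points for $\delta=1,\frac12,\frac14,\dots$. By the Cauchy--Schwarz inequality, the length of a piece is at most the geometric mean of the variations of $u$ and $v$ on it. This gives the stated bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}(1)}

\begin{proof}
Suppose first that $\alpha=1$ and that $E$ has positive logarithmic capacity. Let $\mu$ be a probability measure on $E$ with finite logarithmic energy. By Lemma \ref{lem:section} and the inequality $\nu_\theta\le u_\theta$, the integral \eqref{eq:cost} for the vertical sections is at most
\[
C\sum_{k\ge0}(\mu\times\mu)\big\{|\theta-\theta'|\le C2^{-k}\big\}<\infty .
\]

Now let $\alpha<1$. Choose $\beta$ with $1-\alpha<\beta<\dim_HE$, and a probability measure $\mu$ on $E$ with $\mu(D(\theta,t))\le Ct^\beta$. This time we use the paths $\gamma_\theta$, reparametrized by a time $t\in[0,\infty)$ so that $\dot\gamma_\theta=-\nabla u_\theta$. Write $u(t)$ and $\nu(t)$ for the values of $u_\theta$ and $\nu_\theta$ at time $t$. Both functions decrease, and $\dot u=-\nu^2$.

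By \eqref{eq:u}, the function $u_\theta$ is convex. Hence for every $q\in\Sigma$,
\[
\frac{d}{dt}\,\frac{d(\gamma_\theta(t),q)^2}2\le u_\theta(q)-u(t),
\qquad\text{and so}\qquad
u(t)\le u_\theta(q)+\frac{d(o,q)^2}{2t}.
\]
For $t\ge1$, take $q$ on the $k$-th piece of $\sigma_\theta$, with $2^{k(2-\alpha)}$ comparable to $t$. Then $d(o,q)\le C2^{k(1-\alpha)}$, and we obtain $u(t)\le Ct^{-\alpha/(2-\alpha)}$. Since $t\nu(t)^2/2\le u(t/2)$ and $\nu$ is bounded, it follows that $\nu(t)\le C(1+t)^{-1/(2-\alpha)}$. The inner integral in \eqref{eq:cost} is at most $C\int_0^\infty\nu^{1+\beta}dt$, which is uniformly bounded because $1+\beta>2-\alpha$.

In both cases Proposition \ref{prop:paths} applies.
\end{proof}

\section{Comparison with grafted surfaces}\label{sec:graft}

To construct examples we replace $\Sigma_\phi$ by a surface whose metric is explicit.

\subsection{Patterns}
A \emph{gap} of a closed set $L\subset\Sph^1$ is the closure of a component of $\Sph^1\setminus L$. The \emph{chord} of an arc is the geodesic of $\Hyp^2$ joining its endpoints. For a closed arc $J$ with centre $\theta_J$ and length $|J|=2\beta<\pi$, set
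\[
n_J=\frac{(\cos\theta_J,\sin\theta_J,\cos\beta)}{\sin\beta},\qquad
b_J(\theta)=\langle n_J,\vec\theta\rangle^+=\frac{(\cos(\theta-\theta_J)-\cos\beta)^+}{\sin\beta}.
\]
The vector $n_J$ is a unit normal to the chord of $J$. The function $b_J$ is $1$-Lipschitz, is concave on $J$, and vanishes outside the interior of $J$.

\begin{defi}
A \emph{pattern} $(L,\cJ)$ consists of a closed set $L$ with at least three points and a family $\cJ$ of closed arcs $J$ with weights $w_J>0$. The arcs are shorter than $\pi$ and have their endpoints in $L$. Any two of them are nested (possibly equal) or have disjoint interiors, and only finitely many exceed any given positive length. The \emph{function of the pattern} is
\[
\phi=\chi_L+\sum_{J\in\cJ}w_Jb_J .
\]
\end{defi}

This function is admissible. Let $\cC\subset\Hyp^2$ be the closed convex hull of $L$. The \emph{grafted surface} $S$ of the pattern is obtained from $\cC$ by inserting a flat strip of width $w_J$ along the chord of each $J\in\cJ$, and then attaching a flat half-plane along each boundary line. There is one half-plane for each gap of $L$.

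The pieces are glued along complete geodesics in a locally finite tree. Hence $S$ is a complete CAT(0) surface, and each piece is convex in it. Collapsing the flat pieces gives a $1$-Lipschitz map $S\to\cC$. If $P\subset S$ is the union of an ideal polygon with at most $m$ vertices and of the flat pieces along its sides and diagonals, then every ball $B$ of radius $R\ge1$ satisfies
\begin{equation}\label{eq:area}
\mathrm{Area}(P\cap B)\le CmR^2 .
\end{equation}
Indeed, the polygon has area less than $\pi m$. After merging parallel pieces there are at most $2m$ flat pieces, and each meets $B$ in a planar set of diameter at most $2R$.

\subsection{A bi-Lipschitz comparison}
For cocompact spacetimes, comparisons of the following kind appear in the work of Andersson and Belraouti \cite{And,Bel}.

\begin{prop}\label{prop:bilip}
If $\phi$ is the function of a pattern, then $\Sigma_\phi$ is bi-Lipschitz to the grafted surface $S$.
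\end{prop}

\begin{proof}
We recall the standard description of $\cD$ \cite{Mess,BB}. Each $p\in\cD$ can be written uniquely as $p=\rho+Tx$, where $T>0$ is the Lorentzian distance from $\partial\cD$ to $p$, the vector $x$ lies in $\Hyp^2$, and $\rho$ maximizes $\langle\cdot,x\rangle$ on $\overline\cD$.

For the function of a pattern, $x$ ranges over $\cC$. On each region cut out of $\cC$ by the chords, $\rho$ is the constant vector $\sum w_Jn_J$, summed over the arcs with $\langle n_J,x\rangle>0$. To see this, note that this vector satisfies $\langle\rho,\vec\theta\rangle\le\phi(\theta)$ for all $\theta$, with equality at the ideal points of the region. Over the chord of $J$, the point $\rho$ sweeps a segment of length $w_J$ in the direction $n_J$. Over a boundary geodesic of $\cC$, it sweeps a ray in the outward normal direction.

Thus the level set $\{T=1\}$ is isometric to $S$, and $\cD=S\times(0,\infty)$ has metric $g_T-dT^2$. Here $g_T$ is obtained from $g_1$ by scaling by $T$ the hyperbolic pieces and, in the flat pieces, the direction of the chord. In particular $g_1\le g_T\le4g_1$ for $1\le T\le2$.

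Each ray $T\mapsto\rho+Tx$ meets $\Sigma$ exactly once, so $\Sigma$ is a piecewise smooth graph over $S$. At $p\in\Sigma$ we have $T\ge1$, because $p-N\in\cD$. By \eqref{eq:two}, the point $\rho+2N$ lies in the future of the tangent plane of $\Sigma$ at $p$, which means that
\[
-T\langle x,N\rangle\le2 .
\]
Hence $T\le2$, and along the graph $1-|dT|_{g_T}^2=\langle x,N\rangle^{-2}\ge1/4$. The metric of $\Sigma$ therefore lies between $g_1/4$ and $4g_1$.
\end{proof}

\section{Plane type: zero measure condition}\label{sec:plane}

We prove Theorems \ref{thm:B} and \ref{thm:D}(2) together. Fix $0\le\alpha<1$, and let $\Lambda_\alpha$ be the Hausdorff measure with gauge $h_\alpha(t)=t^{1-\alpha}\log(e+1/t)$. Thus $\Lambda_0=\Lambda$. The function $h_\alpha(t)/t$ is decreasing, and $h_\alpha$ is increasing for small $t$.

\subsection{The elementary block}
Let $0<a\le1$, and let $Q$ be the ideal quadrilateral of the upper half-plane with vertices $\pm1,\pm e^a$. Put $t=\log|z|$, and let $y$ be the signed distance to the imaginary axis. The metric is then $\cosh^2y\,dt^2+dy^2$. Two sides of $Q$ are $\{t=0\}$ and $\{t=a\}$. We call the other two the \emph{lateral} sides. They are Euclidean semicircles of radius $(e^a-1)/2\le a$.

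Parametrize a lateral side by hyperbolic arclength $x$, measured from its highest point. On this side $t/a$ is a function $\tau(x)\in(0,1)$ with $|\tau'(x)|\le1/\cosh x$. We extend it to an attached flat half-plane $\{(x,v)\,|\,v\ge0\}$ by
\begin{equation}\label{eq:ext}
(x,v)\longmapsto\tau\big(x/(1+v)\big).
\end{equation}
The gradient of this extension is at most $C/(1+|x|+v)$. Its energy on any set of diameter at most $2R$ is therefore at most $C\log(2+R)$.

The \emph{block} $Z(a,w)$ consists of $Q$, of the two half-planes attached to its lateral sides, and of a flat strip of width $w$ attached along $\{t=a\}$. It is bounded by $\{t=0\}$ and by the far edge of the strip.

\begin{lemma}\label{lem:block}
Let $0<a\le w\le1/2$. There is a locally Lipschitz function $g:Z(a,w)\to[0,1]$, equal to $0$ on $\{t=0\}$ and to $1$ on the far edge of the strip, whose energy on any set of diameter at most $2R$ is at most
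\[
C\,\frac{1+\log(w/a)}{w}+C\log(2+R),
\]
where $C$ is universal.
\end{lemma}

\begin{proof}
Let $y_1=\log(w/a)$ and $\psi(y)=\min(1,(|y|-y_1)^+)$. On the strip, with coordinates $(\sigma,y)\in[0,w]\times\R$, set $g=\psi+(1-\psi)\sigma/w$. The energy there is at most $2(y_1+1)/w+2w$. On $Q$ set $g=\psi t/a$. The energy there is at most
\[
\frac1a\int_{|y|\ge y_1}\frac{dy}{\cosh y}+2a\cosh(y_1+1)\le\frac4w+2ew .
\]
On the lateral sides $\sinh|y|=|\mathrm{Re}\,z|/\mathrm{Im}\,z\ge1/a$. Hence $e^{|y|}\ge2/a\ge e^{y_1+1}$, so $\psi=1$ there. We can thus define $g$ on the two half-planes by \eqref{eq:ext}.
\end{proof}

\subsection{One step of the construction}
Fix a set $V_0$ of three points whose ideal triangle contains the centre $(0,0,1)$ of $\Hyp^2$ in its interior. In this section we denote this centre by $o$, and we fix a small disc $B_0$ about it in the triangle. All our patterns will contain $V_0$, and their arcs will lie in gaps of $V_0$. Hence $B_0$ is part of every grafted surface.

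Given a compactly supported function $F$ on a grafted surface, call a gap \emph{free} if $F$ vanishes on its half-plane. We use two observations.
\begin{itemize}
\item[(O1)] If a pattern is enlarged only inside free gaps, then $F$ extends by zero to the new grafted surface, with compact support and the same energy.
\item[(O2)] Any gap can be made free by adding it to the family of arcs with a sufficiently large weight. This does not change the surface: it only relabels part of a half-plane as a strip.
\end{itemize}

\begin{prop}\label{prop:step}
Let $(V,\cJ)$ be a finite pattern, let $E\subset\Sph^1\setminus V$ have length zero, and let $K\subset E$ be a nonempty compact set with $\Lambda_\alpha(K)=0$. Given $0<\epsilon<1$, one can enlarge the pattern by finitely many weighted arcs and finitely many points outside $E$ so that the following hold.
\begin{enumerate}
\item The new points lie within $\epsilon$ of $K$. The new arcs cover $K$, are shorter than $\epsilon$, and are disjoint from $V$. All of them lie in gaps of $V$ which meet $K$.
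\item The sum $\psi=\sum w_Jb_J$ over the new arcs satisfies $0\le\psi\le2\epsilon$ and $|\psi(\theta)-\psi(\theta')|\le4\epsilon|\theta-\theta'|^\alpha$.
\item The new grafted surface carries a compactly supported Lipschitz function $F$ of energy at most $\epsilon$, with $F\ge1$ on $B_0$, for which every gap meeting $K$ is free.
\end{enumerate}
If desired, one can add in addition, for each $v\in V$, a \emph{companion} point $v'\notin E$ on its counterclockwise side, so that (3) still holds and $[v,v']$ is a free gap, shorter than $\epsilon$ and disjoint from the new arcs.
\end{prop}

\begin{proof}
\emph{Step 1: the parameters.} Cover $K$ by the interiors of $M$ closed arcs $I$, each containing a point of $K$ in its interior, with $\eta=\sum h_\alpha(|I|)$ small. Put $a_j=1/(j\log j)$. The series $\sum a_j$ diverges, whereas $\sum ja_j^2$ converges. After fixing the cover, we choose $j_0$ large, with $Ma_{j_0}\le1$, and then $j_1$ so that
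\[
1\le\sum_{j=j_0}^{j_1}a_j\le2 .
\]

\emph{Step 2: nested arcs.} The \emph{$a$-enlargement} $J^+$ of a short arc $J$ is the concentric arc whose chord is closer to $o$ by the distance $a$. It satisfies $\tan(|J^+|/4)=e^a\tan(|J|/4)$, so $|J^+|\le e^a|J|$.

We define families $\cJ_j$ for $j=j_1,j_1-1,\dots,j_0$, starting from the cover. At level $j$, as long as two arcs of the current family have intersecting $a_j$-enlargements, replace them by the union of these enlargements. Call the resulting family $\cJ_j$. Its $a_j$-enlargements are pairwise disjoint, and they form the starting family at level $j-1$.

Each replacement, and each passage to the next level, multiplies $\sum h_\alpha(|J|)$ by at most $e^{a_j}$. There are fewer than $M$ replacements altogether. Hence at all times
\begin{equation}\label{eq:content}
\sum_J|J|\le\sum_J h_\alpha(|J|)\le e^3\eta .
\end{equation}

Add to $\cJ$ all the arcs $J\in\cJ_j$, for $j_0\le j\le j_1$, with the weights
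\[
w_J=\epsilon\,a_j\,|J|^{\alpha-1}.
\]
Add to $V$ the endpoints of these arcs and of their $a_j$-enlargements. Every arc contains an arc of the cover, and so meets $K$. For small $\eta$, the bound \eqref{eq:content} gives (1) and $w_J\ge a_j$. For large $j_0$ we also have $w_J\le1/2$. Since $E$ has length zero, rotating all the new arcs by a small generic angle moves the new points off $E$.

If companions are wanted, choose each $v'$ so close to $v$ that the chord of $[v,v']$ is at distance more than $e^{j_1+1}$ from $o$. The estimates below depend only on the number of companions, and not on their position.

\emph{Step 3: proof of (2).} We have $b_J\le|J|$ and
\[
|J|^{\alpha-1}|b_J(\theta)-b_J(\theta')|\le|J|^{\alpha-1}\min(|J|,|\theta-\theta'|)\le|\theta-\theta'|^\alpha .
\]
The arcs of one level are disjoint and $\sum a_j\le2$, so (2) follows.

\emph{Step 4: the function $F$.} Let $J\in\cJ_j$. The two arcs of $J^+\setminus J$ contain no point of the pattern in their interiors, so their closures are gaps. The part of the grafted surface between the chord of $J^+$ and the far edge of the strip of $J$ is therefore a block $Z(a_j,w_J)$. All these blocks, over all levels, have disjoint interiors.

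Let $g_j$ be the function of Lemma \ref{lem:block} on each block of level $j$, extended by $1$ beyond these blocks and by $0$ elsewhere. Let $d$ be the distance from $o$ in the grafted surface, and set
\[
\rho_j=\min\big(1,(j+1-\log d)^+\big),\qquad F=\sum_{j=j_0}^{j_1}a_j\min(1-g_j,\rho_j).
\]
Then $F\ge1$ on $B_0$, and $F=0$ where $d\ge e^{j_1+1}$. In particular the gaps $[v,v']$ are free. The gaps meeting $K$ are the arcs of $\cJ_{j_1}$. They are free because every $g_j$ equals $1$ on their half-planes.

\emph{Step 5: the energy.} At almost every point, at most one $\nabla g_j$ and at most one $\nabla\rho_j$ are nonzero. Hence
\[
\int|\nabla F|^2\le2\sum_ja_j^2\left(\int_{\{d\le e^{j+1}\}}|\nabla g_j|^2+\int_{\{g_j<1\}}|\nabla\rho_j|^2\right).
\]
By Lemma \ref{lem:block} and \eqref{eq:content}, the first integral is at most
\[
C\sum_{J\in\cJ_j}\left(\frac{h_\alpha(|J|)}{\epsilon a_j}+j\right)\le\frac{C\eta}{\epsilon a_j}+CMj .
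\]
For the second, let $m$ be the number of points of the original set $V$. At most $2m+4Mj$ points of the new pattern lie outside the interiors of the arcs of $\cJ_j$. The set $\{g_j<1\}$ is contained in the ideal polygon they span, together with its flat pieces. Since $|\nabla\rho_j|\le e^{-j}$, the bound \eqref{eq:area} with $R=e^{j+1}$ shows that the second integral is at most $C(m+M)j$. Altogether,
\[
\int|\nabla F|^2\le\frac{C\eta}{\epsilon}+C(m+M)\sum_{j\ge j_0}ja_j^2 ,
\]
with $C$ universal. The first term is less than $\epsilon/2$ for a suitable cover. Once the cover is fixed, so is the second for large $j_0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:B}(2) and \ref{thm:D}(2)}

\begin{proof}
In both cases $E$ is closed and $\Lambda_\alpha(E)=0$, with $\alpha=0$ for Theorem \ref{thm:B}. Choose $V_0$ disjoint from $E$, and start from the pattern $(V_0,\emptyset)$. At stage $n\ge1$ apply Proposition \ref{prop:step} with $K=E$ and $\epsilon=2^{-n}$, without companions. This gives patterns $(V_n,\cJ^n)$ and functions $\psi_n$ and $F_n$.

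The points of $V=\bigcup V_n$ lie outside $E$ and accumulate only on $E$. Hence $L=E\cup V$ is closed, and the points of $V$ are isolated in it. The pair $(L,\bigcup\cJ^n)$ is a pattern with function $\phi=\chi_L+\sum\psi_n$. The series converges uniformly, and its sum is $\alpha$-H\"older if $\alpha>0$.

Everything added after stage $n$, including $E$ itself, lies in gaps which are free for $F_n$. By (O1), each $F_n$ extends to the final grafted surface, with energy at most $2^{-n}$ and with $F_n\ge1$ on $B_0$. By Proposition \ref{prop:bilip}, $\phi$ has plane type.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}(1)}

\begin{proof}
After adding a countable set, we may assume that $E$ is dense. Write it as an increasing union of nonempty compact sets $K_n$, and choose $V_0$ disjoint from $E$. At stage $n\ge1$ apply Proposition \ref{prop:step} with $K=K_n$ and $\epsilon=2^{-n}$, this time with companions. Then use (O2) on each gap which is not yet free for $F_n$. These last arcs are disjoint from $K_n$. Let $(V_n,\cJ^n)$ be the resulting pattern, and let $\phi_n=\sum_{J\in\cJ^n}w_Jb_J$, a Lipschitz function on $\Sph^1$.

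The set $V=\bigcup V_n$ is dense. The arcs added after stage $n$ lie in gaps of $V_n$, so their lengths tend to zero. Thus $(\Sph^1,\bigcup\cJ^n)$ is a pattern, with function $\phi=\sup\phi_n$, and
\begin{equation}\label{eq:frozen}
\phi=\phi_n\quad\text{on }V_n .
\end{equation}
At the end of stage $n$ all gaps are free for $F_n$. As before, (O1) and Proposition \ref{prop:bilip} show that $\phi$ has plane type. On $K_m$ we have $\phi\le\phi_m+\sum_{n>m}2^{1-n}$, so $\phi$ is finite on $E$. Since $E$ is dense, the Gauss map is onto by (F1).

It remains to verify the completeness criterion (F3). Suppose first that $\theta\in E(\phi)\setminus V$, and let $G_n$ be the gap of $V_n$ containing $\theta$. Each arc of $\cJ^n$ either contains $G_n$ or misses its interior, so $\phi_n$ is concave on $G_n$. By \eqref{eq:frozen}, one endpoint $\theta_n$ of $G_n$ satisfies
\[
\phi(\theta_n)=\phi_n(\theta_n)\le\phi_n(\theta)\le\phi(\theta).
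\]
Since $\theta_n\to\theta$ and $\theta_n\ne\theta$, the criterion holds at $\theta$.

Now let $v\in V_m$, and let $v_n'$ be its companion at stage $n>m$. The arcs $[v,v_n']$ decrease to $v$, and no arc added at stage $n$ meets the interior of $[v,v_n']$. Hence $\phi_n=\phi_m$ on $[v,v_n']$. By \eqref{eq:frozen},
\[
\phi(v_n')-\phi(v)=\phi_m(v_n')-\phi_m(v).
\]
Since $\phi_m$ is Lipschitz, the criterion holds at $v$ too. Thus $\Sigma^\hyp_\phi$ is complete.
\end{proof}

\section{Disc type III: a one-sided sequence}\label{sec:seq}

In Theorem \ref{thm:E}, disc type comes from a mismatch of scales which accumulates as one goes around the surface. The same mechanism is classical in the type problem for welded strips; see \cite{Oik}.

\subsection{An exhaustion function}
Let $L=\{0,\infty\}\cup\{1,e,e^2,\dots\}$, and let $S$ be the grafted surface of $(L,\emptyset)$. It consists of the convex hull $\cC$, of a half-plane $H$ attached along the imaginary axis, and of half-planes attached along the chords of $[0,1]$ and of the gaps $[e^k,e^{k+1}]$. Let $S'$ be the closure of $S\setminus H$, and let $d$ be the distance in $S$ from the point $z=i$.

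Define $\xi$ on $S'$ as follows. On $\cC$ set $\xi=\log^+|z|$, and on the half-plane of $[0,1]$ set $\xi=0$. On the half-plane of $[e^k,e^{k+1}]$, let $\xi-k$ be the extension \eqref{eq:ext} with $a=1$. Then $\zeta=\max(\xi,\log d)$ is a proper locally Lipschitz function on $S'$.

\begin{lemma}\label{lem:zeta}
For each integer $k\ge1$, the energy of $\zeta$ on $\{k<\zeta<k+1\}$ is at most $Ck$.
\end{lemma}

\begin{proof}
On this set $d\le e^{k+1}$ and $\xi<k+1$. The part where $\zeta=\xi$ lies in the union of $\cC\cap\{e^k<|z|<e^{k+1}\}$ and one half-plane. The energy of $\xi$ is at most $\pi$ on the former and at most $C\log(2+e^{k+1})$ on the latter. The part where $\zeta=\log d$ lies in the ideal polygon with vertices $0,1,\dots,e^{k+1},\infty$ and its half-planes. It has area at most $Cke^{2k}$ by \eqref{eq:area}, and $|\nabla\log d|\le e^{-k}$ on it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:E}}

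\begin{proof}
The grafted surface of $L\cup(-L)$ is the double of $S'$, and we extend $\zeta$ to it by symmetry. With $a_j$, $j_0$ and $j_1$ as in the proof of Proposition \ref{prop:step}, the function
\[
\sum_{j=j_0}^{j_1}a_j\min\big(1,(j+1-\zeta)^+\big)
\]
has compact support and is at least $1$ on $\{\zeta\le j_0\}$. By Lemma \ref{lem:zeta}, its energy is at most $C\sum_{j\ge j_0}ja_j^2$, which tends to zero as $j_0\to\infty$. By Proposition \ref{prop:bilip}, $\chi_{L\cup(-L)}$ has plane type.

We turn to $L$. Define $A:[0,\infty)\to\R$ by $A(t)=t$ for $t\le1$ and $A(t)=1+A(\log t)$ for $t\ge1$. Then $A$ is $1$-Lipschitz, and $0\le A'(t)\le1/(t\log t)$ for $t\ge e$. On $\{d>1\}\subset S$ put
\[
\Theta=A(d)\ \text{ on }H,\qquad\Theta=A(\zeta)\ \text{ on }S' .
\]
Above $i$ on the imaginary axis we have $\zeta=\xi=d$, so the two definitions agree. Below $i$ we have $\zeta=\log d$, so they differ by exactly $1$. Thus $\Theta$ is a locally Lipschitz map from the annulus $\{d>1\}$ to $\R/\Z$, of degree $\pm1$. By Lemma \ref{lem:zeta}, its energy is at most
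\[
C+\pi\int_e^\infty\frac{dt}{t\log^2t}+C\sum_{k\ge3}\frac1{k\log^2k}<\infty .
\]

Suppose $\chi_L$ had plane type. By Proposition \ref{prop:bilip}, we would get a map of finite energy and degree $\pm1$ from a region $\{|z|>R\}\subset\C$ to $\R/\Z$. Such a map has variation at least $1$ on each circle $|z|=s>R$, so its energy is at least $\int_R^\infty ds/(2\pi s)=\infty$. This contradiction shows that $\chi_L$ has disc type.
\end{proof}

\end{document}
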